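\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\Mloc}{M_{\mathrm{loc}}}
\newcommand{\ev}{\varepsilon}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{The Newman--Shapiro problem for systems of equations on oscillator states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normalizable states of $d$ harmonic oscillators that are annihilated by a matrix of polynomials in the lowering operators are shown to be norm limits of exponential-polynomial solutions of the same system. This extends to arbitrary systems a theorem obtained for one equation by Newman and Shapiro in the 1960s. It is also proved that the minimal and maximal realizations of a matrix of polynomials in the raising operators coincide, and that the solutions admit an Ehrenpreis-type decomposition with no loss in the norm. The proofs rest on a division theorem, which is derived from the action of the displacement operators on a compact family of free resolutions. The results are then extended to systems that are differential in some directions and of difference type in the others.

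\medskip\noindent
AMS classification scheme numbers: 30H20, 47B35, 35E20, 32W05
\end{abstract}

\section{Introduction}
This paper establishes spectral synthesis in the Hilbert space of $d$ harmonic oscillators for all systems of linear differential equations with constant coefficients. The states are realized as the elements of the Bargmann space $\F$ of entire functions on $\C^d$ \cite{Bargmann}, where the raising and lowering operators are $a_j^\dagger=z_j$ and $a_j=\partial/\partial z_j$. Let $P$ be an $r\times s$ matrix of polynomials and put $P^\sharp(z)=P(\bar z)^*$, so that $P^\sharp(\partial)$ is the formal adjoint of the multiplication by $P$. A solution of
\begin{equation}\label{System}
P^\sharp(\partial)\,u=0
\end{equation}
will be called \emph{elementary} if it is the product of a vector polynomial and the exponential of a linear form. The following statements will be proved for all $d$, $r$, $s$ and $P$.
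\begin{itemize}
\item[(I)] \emph{Every solution $u\in\F^r$ of \eqref{System} is a norm limit of finite sums of elementary solutions.}
\item[(II)] \emph{Every $f\in\F^r$ of the form $f=Pg$ with $g$ entire is a norm limit of products $Pq$ with $q$ polynomial.}
\item[(III)] \emph{On their maximal domains, the operators $f\mapsto Pf$ and $u\mapsto P^\sharp(\partial)u$ are adjoint to one another, and the polynomials form a core for both.}
\end{itemize}

These questions go back to the work of Fischer \cite{Fischer} on homogeneous polynomials. When the entries of $P$ are homogeneous of a common degree, the three statements follow from the orthogonality of the energy levels. Without homogeneity no such argument is available. The case of one equation, $r=s=1$, was treated by Newman and Shapiro \cite{NS-1966,NS-1968}, who also allowed the symbol to be an exponential polynomial. Their isometry theorem implies that the derivatives of a scalar polynomial $p$ satisfy
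\begin{equation}\label{Scalar}
\|(\partial^\gamma p)f\|\leqslant C\,\|pf\|,
\end{equation}
which is the estimate needed to truncate a state. Other scalar symbols were studied in \cite{Janas-Stochel}. Belov and Borichev \cite{Belov-Borichev} showed that the conclusion can fail for general entire symbols.

Vector-valued states and matrix symbols were considered by Cicho\'n \cite{Cichon} and by Cicho\'n and Shapiro \cite{Cichon-Shapiro}, who determined the adjoint for particular classes of symbols. To our knowledge, (I)--(III) have remained open for general polynomial matrices. There are two obstacles. First, \eqref{Scalar} has no matrix analogue, even if $\|f\|$ is added on the right. Indeed, for $P=(z^2,z^3)$ and $f=(z^{n+1},-z^n)^t$ one has $Pf=0$, whereas $\|P'f\|/\|f\|\to\infty$ with $n$. Second, the division theorems of Ehrenpreis, Palamodov and H\"ormander \cite{Ehrenpreis,Palamodov,Hormander} lose a power of $1+|z|$. This is harmless in the locally convex spaces for which they were designed, but not in a fixed Hilbert space. The loss does occur: for $P=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$, the only preimage of $(0,g)^t$ is $(-zg,g)^t$, which need not be normalizable when $g$ is.

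The loss will be removed here by dividing by all the combinations of the columns of $P$ up to a suitable degree, and by measuring the quotient at each point in a norm that is covariant under displacements. The translates of this system of divisors lie in a Quot scheme. Since the latter is compact, local division estimates hold with the same constants everywhere. They will be glued together by H\"ormander's method of cohomology with bounds \cite[Section 7.6]{Hormander}.

The plan is the following. In Section 2, (I)--(III) are reduced to a single density property. In Section 3, a compact family of free resolutions is constructed and a uniform local lifting estimate is obtained. The covariant norms are introduced in Section 4, where their curvature is bounded. The division theorem is proved in Section 5. In Section 6, it is used to derive the density property and to decompose the solutions of \eqref{System} into localized ones. Section 7 deals with differential-difference systems. Some closing remarks are made in Section 8.

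\section{Systems of equations on oscillator states}
In this section, the notation is fixed and the three statements are shown to follow from one identity between subspaces. With a view to Section 7, the entries of $P$ are here allowed to be exponential polynomials.

\subsection{The Bargmann space}
Let $Q(z,w)$ be a positive definite Hermitian form on $\C^d$, linear in $z$, and write $Q(z)=Q(z,z)$. Let $\mu$ be the probability measure with density proportional to $e^{-Q(z)}$, and let $\F_Q$ be the space of entire functions in $L^2(\mu)$. The space $\F$ corresponds to $Q(z,w)=z\cdot\bar w$, and every $\F_Q$ is carried onto it by a linear change of variables. For an entire function $F$, one has
\begin{equation}\label{Reproducing}
F(\zeta)=\int F(z)\,e^{Q(\zeta,z)}\,d\mu(z)
\end{equation}
whenever the integral converges absolutely. Indeed, the substitution $z=\zeta+w$ turns the integral into $\int F(\zeta+w)e^{-Q(w,\zeta)}d\mu(w)$, and it suffices to average over the phase of $w$. Differentiation of \eqref{Reproducing} shows that
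\begin{equation}\label{Pairing}
\langle u,g\rangle=\big(g^\sharp(\partial)u\big)(0)
\end{equation}
for $u\in\F^r$ and for every vector exponential polynomial $g$.

\subsection{Reduction to a density property}
Let $\Oh$ be the sheaf of holomorphic functions on $\C^d$ and define
\begin{equation*}
M=P\,\C[z]^s,\qquad
\Mloc=\{f\in\F_Q^r:\ \text{the germ of $f$ lies in $\Oh_\lambda M$ for all $\lambda\in\C^d$}\}.
\end{equation*}
The Taylor polynomials of an exponential polynomial $g$ have a common bound $Ce^{C|z|}$. By dominated convergence, the closure $\overline M$ thus contains $Pg$ for every such $g$. The identity to be proved is
\begin{equation}\label{Density}
\overline M=\Mloc.
\end{equation}
Let us take $\F_Q=\F$ and check that \eqref{Density} implies the three statements. For (II) this is immediate.

Formula \eqref{Pairing} with $g=Pq$ shows that the solutions of \eqref{System} in $\F^r$ form the subspace $M^\perp$. For $u=p(z)e^{z\cdot\bar\lambda}$, it gives $\langle f,u\rangle=(p^\sharp(\partial)f)(\lambda)$. The elementary solutions therefore represent exactly the functionals of finite order, supported at one point, that vanish on $M$. Let $\mathfrak m_\lambda$ be the maximal ideal of $\Oh_\lambda$. A vector $f$ is annihilated by all these functionals if and only if its germ lies in $\Oh_\lambda M+\mathfrak m_\lambda^n\Oh_\lambda^r$ for all $\lambda$ and $n$. By Krull's intersection theorem, this means that $f\in\Mloc$. Hence $\Mloc$ is closed, it contains $\overline M$, and the closed span of the elementary solutions is $\Mloc^\perp$. Statement (I) is thus equivalent to \eqref{Density}.

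Consider finally the operators $Tf=Pf$ and $Du=P^\sharp(\partial)u$, each defined on all the normalizable vectors whose image is normalizable. Let $T_0$ and $D_0$ be their restrictions to polynomials. Comparison of Taylor coefficients by means of \eqref{Pairing} gives $T_0^*=D$ and $D_0^*=T$. For the matrix $\left(\begin{smallmatrix}1\\P\end{smallmatrix}\right)$, the spaces $M$ and $\Mloc$ are the graphs of $T_0$ and $T$. The identity \eqref{Density} for this matrix thus says that $\overline{T_0}=T$. It follows that $T^*=D$ and that $\overline{D_0}=D_0^{**}=D$, which is (III).

\section{A compact family of free resolutions}
In this section, the module $M$ is placed in a compact family that is stable under affine substitutions, and a lifting estimate is obtained for the whole family. Until Section 7, the entries of $P$ are polynomials and $M\neq0$.

\subsection{The family}
Let $S=\C[z_0,\ldots,z_d]$. Upon setting $z_0=1$, its homogeneous part $S_n$ is identified with the polynomials of degree at most $n$ on $\C^d$. The spaces $M\cap S_n^r$ then make up a graded submodule of $S^r$. Since $z_0$ is not a zero divisor on the quotient, this submodule is saturated. Hence $M\cap S_n^r=H^0(\mathcal M(n))$ for a coherent subsheaf $\mathcal M$ of the trivial sheaf of rank $r$ on $\mathbb P^d$. Let $\Phi$ be the Hilbert polynomial of $\mathcal M$, and let $\mathcal N$ range over all the coherent subsheaves of the same trivial sheaf that have Hilbert polynomial $\Phi$. Two classical facts will be used.
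\begin{itemize}
\item[(a)] There is an integer $k\geqslant1$ such that every $\mathcal N$ is $k$-regular and such that the subspaces $H^0(\mathcal N(k))$ form a closed subset $\X$ of a Grassmannian of $S_k^r$. This is the projective embedding of the Quot scheme \cite{Grothendieck,Nitsure}.
\item[(b)] If $\mathcal N$ is $k$-regular, then $\dim H^0(\mathcal N(n))=\Phi(n)$ for $n\geqslant k$. Moreover, the module $\bigoplus_{n\geqslant k}H^0(\mathcal N(n))$ is generated in degree $k$, and its $j$th module of syzygies is generated in degree $k+j$ \cite{Mumford,Eisenbud-Goto}.
\end{itemize}
The set $\X$ is compact. It is invariant under invertible affine substitutions of the variables, since these extend to automorphisms of $\mathbb P^d$. It contains the space
\begin{equation*}
W=M\cap S_k^r,
\end{equation*}
which generates $M$ by (b).

\subsection{The resolutions}
For $U\in\X$, define successively
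\begin{equation*}
Z_0=U,\quad Z_1=\ker(Z_0\otimes S_1\to S_{k+1}^r),\quad
Z_{j+1}=\ker(Z_j\otimes S_1\to Z_{j-1}\otimes S_2),
\end{equation*}
where the maps are given by multiplication. According to (b), the modules $Z_j\otimes S$ form the minimal free resolution of the module generated by $U$. By Hilbert's syzygy theorem, $Z_j=0$ for $j>\ell=d+1$. The dimensions $b_j=\dim Z_j$ satisfy
\begin{equation*}
\sum_{j}(-1)^jb_j\,t^{k+j}=(1-t)^{d+1}\sum_{n\geqslant k}\Phi(n)\,t^n
\end{equation*}
and hence do not depend on $U$. Kernels of constant dimension vary continuously, so that $Z_j(U)$ is a continuous function of $U\in\X$.

The space $Z_j$ is contained in $E_j=S_k^r\otimes S_1^{\otimes j}$. An element of $E_j$ is a $\C^r$-valued polynomial $q(\zeta_0,\ldots,\zeta_j)$ in $j+1$ points of $\C^d$, of degree at most $k$ in $\zeta_0$ and at most one in each of the others. We also put $E_{-1}=\C^r$. On $\C^d$, the differential of the resolution acts on a function $F$ with values in $Z_j$ by evaluation of the last variable:
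\begin{equation}\label{Differential}
(\ev F)(z)=F(z)\big|_{\zeta_j=z}\in E_{j-1}.
\end{equation}
Since $\Oh_\lambda$ is flat over $\C[z]$, the sequence of analytic sheaves
\begin{equation}\label{Resolution}
0\to\Oh\otimes Z_\ell\xrightarrow{\ \ev\ }\cdots\xrightarrow{\ \ev\ }\Oh\otimes Z_0\xrightarrow{\ \ev\ }\Oh^r
\end{equation}
is exact. The image of $\Oh\otimes Z_j$ will be denoted by $\K_{j-1}(U)$. Thus $\K_{-1}(U)=\Oh U$, and $\K_j(U)$ is the kernel of $\ev$ on $\Oh\otimes Z_j$ for $j\geqslant0$. An affine substitution $A$, performed simultaneously on all the $\zeta_i$, maps $Z_j(U)$ onto $Z_j(AU)$.

\subsection{Uniform local lifting}
Equip each $E_j$ with the Hermitian norm $|\cdot|$ for which the monomial basis is orthonormal, and let $B(z,\rho)$ be the open Euclidean ball. We claim the following.

\medskip\noindent
(L) \emph{For each $\rho>0$ there are $\sigma(\rho)\in(0,\rho)$ and $C$ such that, for all $U\in\X$ and $0\leqslant j\leqslant\ell$, every bounded section $G$ of $\K_{j-1}(U)$ over $B(0,\rho)$ can be written on $B(0,\sigma(\rho))$ as $G=\ev F$, where $F$ is holomorphic with values in $Z_j(U)$ and $\sup|F|\leqslant C\sup|G|$.}

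\medskip
For a compact polycylinder $K$, let $A(K)$ be the Banach space of continuous functions on $K$ that are holomorphic in the interior. We use Douady's theorem on privileged neighbourhoods \cite[\S7]{Douady}, together with the perturbation argument that accompanies it. The theorem concerns a finite free resolution of a coherent analytic sheaf near a point. It asserts that the point has arbitrarily small polycylindrical neighbourhoods $K$ for which the complex obtained upon replacing $\Oh$ by $A(K)$ is again a resolution, all of whose maps have closed complemented images.

Fix $U_0\in\X$ and choose such a neighbourhood $K\subset B(0,\rho)$ of the origin for the resolution \eqref{Resolution} of $\Oh^r/\Oh U_0$. For $U$ near $U_0$, choose bases of the $Z_j(U)$ that depend continuously on $U$. The differentials then become norm-continuous families of operators
\begin{equation*}
\ev^U:A_j\to A_{j-1},\qquad A_j=A(K)^{b_j},\quad A_{-1}=A(K)^r.
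\end{equation*}
Let $Y_j$ be a closed complement of $\ev^{U_0}A_{j+1}$ in $A_j$, with $Y_{\ell+1}=0$. For $-1\leqslant j\leqslant\ell$, the map
\begin{equation*}
Y_{j+1}\oplus Y_j\to A_j,\qquad (y',y)\mapsto\ev^Uy'+y
\end{equation*}
is invertible at $U=U_0$. It therefore has a uniformly bounded inverse for $U$ in a neighbourhood of $U_0$. Since $\ev^U\ev^U=0$, it follows for $j\geqslant0$ that $\ev^UA_j=\ev^UY_j$ and that $\ev^U$ is uniformly bounded below on $Y_j$.

By Cartan's Theorem B, a section $G$ of $\K_{j-1}(U)$ over $B(0,\rho)$ is the image of a holomorphic function on that ball. Its restriction to $K$ thus lies in $\ev^UA_j$, and so has a preimage in $Y_j$ of norm at most $C\sup|G|$. This proves (L) for $U$ near $U_0$. Finitely many such neighbourhoods cover $\X$, and (L) follows.

\section{Covariant norms and their curvature}
In this section, the terms of \eqref{Resolution} are given Hermitian metrics for which the displacement operators are isometric. After a dilation, the Gaussian weight is seen to dominate the curvature of these metrics.

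\subsection{Displacements}
For $q\in E_j$ and $z\in\C^d$, define
\begin{equation*}
(\tau_zq)(\zeta_0,\ldots,\zeta_j)=q(z+\zeta_0,\ldots,z+\zeta_j),\qquad |q|_z=|\tau_zq|,
\end{equation*}
with $\tau_z$ acting trivially on $E_{-1}$. For a scalar polynomial, $|q|_z$ is equivalent to H\"ormander's function $\tilde q(z)=(\sum_\gamma|\partial^\gamma q(z)|^2)^{1/2}$. Since $\tau$ is a finite-dimensional representation of $\C^d$, one has
\begin{equation}\label{Moderate}
|q|_\zeta\leqslant e^{C|\zeta-z|}\,|q|_z,\qquad |(\ev F)(z)|_z\leqslant C\,|F(z)|_z.
\end{equation}
For $\nu\in\C^d$, the displacement of a function with values in $E_j$ is defined by
\begin{equation}\label{Displacement}
(\mathcal D_\nu F)(w)=e^{-Q(w,\nu)-Q(\nu)/2}\;\tau_\nu F(\nu+w).
\end{equation}
It follows from \eqref{Differential} that $\mathcal D_\nu$ commutes with $\ev$. It thus carries the resolution attached to $U$ near the point $\nu$ to the one attached to $\tau_\nu U\in\X$ near the origin. Moreover,
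\begin{equation}\label{Isometry}
|(\mathcal D_\nu F)(w)|_w^2\;e^{-Q(w)}=|F(\nu+w)|_{\nu+w}^2\;e^{-Q(\nu+w)}.
\end{equation}

\subsection{Curvature}
Let $Z$ be any subspace of $E_j$ and consider the trivial bundle $\C^d\times Z$ with the metric $|\cdot|_z$. In an orthonormal basis $(e_m)$ of $Z$, this metric has the matrix $\langle\tau_ze_m,\tau_ze_n\rangle$. At $z=0$ this matrix is the identity, and its derivatives of order one and two are bounded independently of $Z$. The curvature tensor at the origin thus has a norm bounded by a constant $\kappa$ that depends only on $d$, $r$ and $k$. The curvature for $Z$ at a point $z$ is that for $\tau_zZ$ at the origin, so the same bound holds everywhere.

Multiplication of the metric by $e^{-Q}$ adds $Q\otimes1$ to its curvature form. If
\begin{equation}\label{Large}
Q(z)\geqslant(\kappa+1)|z|^2,
\end{equation}
the metric $|\cdot|_z^2\,e^{-Q(z)}$ is therefore uniformly positive in the sense of Nakano. The $L^2$ existence theorem for Nakano positive bundles \cite[Th\'eor\`eme 4.1]{Demailly} then reads as follows.

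\medskip\noindent
(H) \emph{Let $\Omega\subset\C^d$ be open and convex, and let $m\geqslant1$. Every square-integrable $\db$-closed $(0,m)$-form $g$ on $\Omega$ with values in $Z$ is of the form $\db v$ with $\|v\|\leqslant C\|g\|$, where $C$ does not depend on $\Omega$.}

\medskip
Here and below, $L^2$ norms are computed with $|\cdot|_z$ and $\mu$. Condition \eqref{Large} entails no loss of generality. Indeed, the substitution $z\mapsto Lz$ multiplies $Q$ by $L^2$ and replaces $W$ by another point of $\X$, while $k$ and $\kappa$ are unchanged. We assume from now on that it has been performed with $L$ large enough.

\section{Division without loss}
In this section, (L) and (H) are combined to divide the elements of $\Mloc$ by $W$. The spaces $Z_j$ and the sheaves $\K_j$ are now those attached to $U=W$.

\subsection{Square-summable cochains}
Define the radii
\begin{equation*}
\rho_0=1,\qquad \rho_{i+1}=\min\{\rho_i/8,\ \sigma(\rho_i/4)\},\qquad i=0,\ldots,\ell.
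\end{equation*}
Then choose a lattice $\Gamma\subset\C^d$ so fine that the balls $B(\nu,\rho_{\ell+1}/2)$, $\nu\in\Gamma$, cover $\C^d$. Let $\U_i$ be the covering by the balls $B(\nu,\rho_i)$, and write $\U=\U_{\ell+1}$. An $n$-cochain $c$ on $\U_i$ assigns a function or a form $c_{\nu_0\ldots\nu_n}$ to each nonempty intersection of $n+1$ balls. Its norm is given by
\begin{equation*}
\|c\|^2=\sum_{\nu_0,\ldots,\nu_n}\int_{B(\nu_0,\rho_i)\cap\cdots\cap B(\nu_n,\rho_i)}|c_{\nu_0\ldots\nu_n}(z)|_z^2\,d\mu(z).
\end{equation*}
Only cochains of finite norm are considered. The \v Cech coboundary $\delta$ is bounded because the coverings have finite multiplicity. The map $\ev$ is bounded by \eqref{Moderate}, and it commutes with $\delta$.

\subsection{Cocycles with values in $Z_j$}
We first show that for $n\geqslant1$, every holomorphic $n$-cocycle $c$ on $\U$ with values in $Z_j$ satisfies
\begin{equation}\label{Vanishing}
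c=\delta b,\qquad \|b\|\leqslant C\|c\|,
\end{equation}
for some holomorphic cochain $b$ with values in $Z_j$. More generally, this is proved for cochains of $\db$-closed $(0,m)$-forms, by descending induction on $m$.

Let $(\chi_\nu)$ be a smooth partition of unity subordinate to $\U$ and made of the translates of one compactly supported function. The cochain
\begin{equation*}
b'_{\nu_0\ldots\nu_{n-1}}=\sum_\nu\chi_\nu\,c_{\nu\nu_0\ldots\nu_{n-1}}
\end{equation*}
satisfies $\delta b'=c$ and $\|b'\|+\|\db b'\|\leqslant C\|c\|$. For $m=d$ it is $\db$-closed, and one takes $b=b'$. For $m<d$, observe that $\db b'$ is an $(n-1)$-cocycle of closed $(0,m+1)$-forms. If $n=1$, it is a global form. It then equals $\db v$ by (H) on $\C^d$, and one takes $b=b'-v$. If $n>1$, the induction hypothesis gives $\db b'=\delta e$ with $\db e=0$. By (H) on each intersection of balls, one has $e=\db v$ with $\|v\|\leqslant C\|e\|$, and one takes $b=b'-\delta v$. This proves \eqref{Vanishing}.

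\subsection{Lifting of cochains}
Next, let $c$ be a cochain on $\U_i$ whose components are sections of $\K_{j-1}$, with $0\leqslant i,j\leqslant\ell$. We show that there is a holomorphic cochain $F$ on $\U_{i+1}$, with values in $Z_j$, such that
\begin{equation}\label{Lifting}
\ev F=c\quad\text{on }\U_{i+1},\qquad \|F\|\leqslant C\|c\|.
\end{equation}
Suppose that the balls of radius $\rho_{i+1}$ centred at $\nu_0,\ldots,\nu_n$ have a common point. Their centres are then within $\rho_i/4$ of $\nu_0$, so that $c_{\nu_0\ldots\nu_n}$ is defined on $B(\nu_0,\rho_i/2)$. Its displacement $G=\mathcal D_{\nu_0}c_{\nu_0\ldots\nu_n}$ is a section of $\K_{j-1}(\tau_{\nu_0}W)$ over $B(0,\rho_i/2)$. By \eqref{Isometry} and the mean value inequality,
\begin{equation*}
\sup_{B(0,\rho_i/4)}|G|^2\leqslant C\int_{B(\nu_0,\rho_i/2)}|c_{\nu_0\ldots\nu_n}(z)|_z^2\,d\mu(z).
\end{equation*}
One lifts $G$ on $B(0,\rho_{i+1})$ by means of (L) and applies $\mathcal D_{\nu_0}^{-1}$ to obtain $F_{\nu_0\ldots\nu_n}$. Since $\tau_{\nu_0}W\in\X$, none of the constants depends on $\nu_0$. Summation over the indices gives \eqref{Lifting}.

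\subsection{The division theorem}
Let $n\geqslant0$ and let $c$ be an $n$-cocycle on $\U_0$ with values in $\K_{-1}=\Oh M$. Repeated use of \eqref{Lifting} produces holomorphic $(n+j)$-cochains $F^j$ on $\U_{j+1}$, with values in $Z_j$, such that
\begin{equation*}
\ev F^0=c,\qquad \ev F^j=\delta F^{j-1},\qquad j=1,\ldots,\ell.
\end{equation*}
Indeed, these relations give $\ev\,\delta F^{j}=0$ at each step, so that $\delta F^j$ takes its values in $\K_j$ and can be lifted in turn. Since $\K_\ell=0$, one has $\delta F^\ell=0$.

Now restrict all these cochains to $\U$ and proceed in the opposite direction. If $j\geqslant1$ and $\delta F^j=0$, then $F^j=\delta b$ by \eqref{Vanishing}. The replacement of $F^{j-1}$ by $F^{j-1}-\ev b$ makes it a cocycle and does not change $\ev F^{j-1}$. All the steps are bounded. After $\ell$ of them, one has a holomorphic $n$-cochain $F$ on $\U$, with values in $W$, such that
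\begin{equation}\label{Cocycle}
\delta F=0,\qquad \ev F=c,\qquad \|F\|\leqslant C\|c\|.
\end{equation}
For $n=0$, cocycles are global sections, and \eqref{Cocycle} is the announced division theorem: \emph{for every $f\in\Mloc$ there is an entire function $F:\C^d\to W$ such that}
\begin{equation}\label{Division}
f(z)=F(z)(z),\qquad \int|F(z)|_z^2\,d\mu(z)\leqslant C\,\|f\|^2.
\end{equation}
Here $F(z)(\zeta)$ is the value at $\zeta$ of the vector polynomial $F(z)$. The reverse inequality holds by \eqref{Moderate}, so that no power of $1+|z|$ is lost.

\section{Density and decomposition of the solutions}
In this section, the identity \eqref{Density} is deduced from \eqref{Division} by truncating an expansion in coherent states. The case $n=1$ of \eqref{Cocycle} is then used to describe all the normalizable solutions.

\subsection{Proof of the density property}
Let $f\in\Mloc$ and let $F$ be as in \eqref{Division}. By \eqref{Moderate}, one has $|F(z)|\leqslant e^{C|z|}|F(z)|_z$. The Cauchy--Schwarz inequality thus shows that \eqref{Reproducing} applies to $F$. Evaluation of the polynomials on both sides at $\zeta$ gives
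\begin{equation*}
f(\zeta)=\int F(z)(\zeta)\,e^{Q(\zeta,z)}\,d\mu(z).
\end{equation*}
Let $f_R$ be the same integral restricted to $|z|\leqslant R$. For fixed $z$, the integrand is the product of an element of $W$ and an exponential. It belongs to $\overline M$ and depends continuously on $z$, whence $f_R\in\overline M$.

Put $\phi(z)=|F(z)|_z\,e^{-Q(z)/2}$. By \eqref{Division}, this function is square integrable for the Lebesgue measure $dV$. From \eqref{Moderate} one has $|F(z)(\zeta)|\leqslant Ce^{C|\zeta-z|}|F(z)|_z$, and therefore
\begin{equation*}
|f(\zeta)-f_R(\zeta)|\,e^{-Q(\zeta)/2}\leqslant C\int_{|z|>R}\phi(z)\,e^{C|\zeta-z|-Q(\zeta-z)/2}\,dV(z).
\end{equation*}
The right-hand side is a convolution with an integrable kernel. Young's inequality yields
\begin{equation*}
\|f-f_R\|^2\leqslant C\int_{|z|>R}\phi(z)^2\,dV(z),
\end{equation*}
which tends to zero as $R\to\infty$. Hence $f\in\overline M$. This proves \eqref{Density} and, with it, the statements (I), (II) and (III).

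\subsection{Decomposition into localized solutions}
Let $f\in\F_Q^r$ be arbitrary and write $B_\nu=B(\nu,1)$. The square-integrable sections of $\Oh M$ over $B_\nu$ form a closed subspace of $L^2(B_\nu,\mu)^r$, since they are singled out among the holomorphic functions by point functionals, as in Section 2.2. Let $v_\nu$ be the orthogonal projection of $f|_{B_\nu}$ onto this subspace, and put $e_\nu=f|_{B_\nu}-v_\nu$. The cochain $e=(e_\nu)$ depends linearly on $f$.

The $1$-cocycle $\delta v=-\delta e$ takes its values in $\Oh M$. By \eqref{Cocycle} and \eqref{Vanishing}, it equals $\delta\ev b$ on $\U$, where $b$ is a holomorphic $0$-cochain with values in $W$ and $\|b\|\leqslant C\|e\|$. The functions $v_\nu-\ev b_\nu$ thus glue to an element of $\Mloc$, which differs from $f$ by $e_\nu+\ev b_\nu$ on each ball of $\U$. Consequently,
\begin{equation*}
\operatorname{dist}(f,\overline M)\leqslant C\,\|e\|.
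\end{equation*}
For $u\in M^\perp$, it follows that $|\langle f,u\rangle|\leqslant C\|u\|\|e\|$. By the Riesz representation theorem, there are $g_\nu\in L^2(B_\nu,\mu)^r$, each orthogonal to the sections of $\Oh M$, such that $\langle f,u\rangle=\sum_\nu\langle f,g_\nu\rangle$ for all $f$ and $\sum_\nu\|g_\nu\|^2\leqslant C\|u\|^2$. Since the balls have bounded overlap, the series $\sum_\nu g_\nu$ converges in $L^2(\mu)^r$, and $u$ is the projection of its sum onto $\F_Q^r$. One arrives at
\begin{equation}\label{Principle}
u=\sum_{\nu\in\Gamma}u_\nu,\qquad u_\nu(\zeta)=\int_{B_\nu}g_\nu(z)\,e^{Q(\zeta,z)}\,d\mu(z),
\end{equation}
with
\begin{equation*}
C^{-1}\|u\|^2\leqslant\sum_{\nu\in\Gamma}\|g_\nu\|^2\leqslant C\|u\|^2.
\end{equation*}
Each $u_\nu$ is orthogonal to $M$. Once the dilation of Section 4.2 is undone, \eqref{Principle} therefore expresses every normalizable solution of \eqref{System} as a sum of solutions, each of which is a superposition of coherent states with parameters in a ball of fixed radius. This is a version of the fundamental principle of \cite{Ehrenpreis,Palamodov} in which the Hilbert norm is recovered up to a constant.

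\section{Differential-difference systems}
In this section, the preceding results are extended to symbols that contain exponentials. Dilations are not available in the corresponding variables, and the curvature will instead be reduced by passing to an equivalent metric.

Let $\omega_1,\ldots,\omega_d$ be a basis of $\C^d$ and let $0\leqslant d'\leqslant d$. Suppose that the entries of $P$ are polynomials in
\begin{equation}\label{Class}
z\cdot\omega_1,\ \ldots,\ z\cdot\omega_{d'},\qquad e^{\pm z\cdot\omega_{d'+1}},\ \ldots,\ e^{\pm z\cdot\omega_d}.
\end{equation}
The system \eqref{System} then involves derivatives in $d'$ directions and shifts in $d-d'$ complementary directions.

\subsection{The resolutions}
After a linear change of variables, which modifies $Q$, one may take the $\omega_j$ to be the standard basis. Write $z=(z',z'')$ with $z'\in\C^{d'}$, and put $t(z)=(z',e^{z''})$. Multiplication of the columns of $P$ by exponentials changes neither $\overline M$ nor $\Mloc$. The entries of $P$ may thus be assumed to be polynomials in $t$.

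Sections 3.1 and 3.2 are now applied to the $\C[t]$-module generated by the columns. Regarded as functions of $z$, the elements of $W$ generate the sheaf $\Oh M$, and their products with exponentials lie in $\overline M$. The differential \eqref{Differential} becomes the evaluation at $t(z)$. Since $z\mapsto t(z)$ is locally biholomorphic, \eqref{Resolution} remains exact and the proof of (L) is unchanged. The translation by $z$ acts on $t$ by the affine map $(t',t'')\mapsto(t'+z',e^{z''}t'')$. The corresponding operators $\tau_z$ therefore preserve $\X$, and \eqref{Moderate}--\eqref{Isometry} continue to hold. It only remains to establish (H), which depends on the metric only up to uniform equivalence.

\subsection{An equivalent metric}
On $E_j$ one has $\tau_z=\tau_{z'}e^{\Lambda\cdot z''}$, where $\Lambda$ is a tuple of real diagonal matrices that commute with $\tau_{z'}$. The norm $|q|_z$ thus depends only on $z'$ and $x=\operatorname{Re}z''$. Let $Z\neq0$ be a subspace of $E_j$ and let $p$ be the exterior product of a basis of $Z$. Decompose $p=\sum_\lambda p_\lambda$ into nonzero joint eigenvectors of $\Lambda$ with distinct weights $\lambda$. For real $\theta$, the Gram determinant of the basis in the norm $|\tau_{z'}e^{\Lambda\cdot\theta}q|$ is
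\begin{equation}\label{Gram}
\sum_\lambda e^{2s_\lambda},\qquad s_\lambda=\lambda\cdot\theta+\log|\tau_{z'}p_\lambda|.
\end{equation}
For $N\geqslant1$, let $\psi(s)=N^2\arctan(s/N)$. This function is bounded and satisfies
\begin{equation}\label{Psi}
\psi'(s)\geqslant Ne^{-2|s|},\qquad |\psi''(s)|\leqslant\psi'(s)/N.
\end{equation}
Define $\theta=\theta(z',x)$ by the equation
\begin{equation}\label{Theta}
x=\theta+\sum_{\lambda,\lambda'}\psi(s_\lambda-s_{\lambda'})\,(\lambda-\lambda').
\end{equation}
The right-hand side is the gradient of a strongly convex function of $\theta$, with Hessian
\begin{equation*}
J=1+\sum_{\lambda,\lambda'}\psi'(s_\lambda-s_{\lambda'})\,(\lambda-\lambda')(\lambda-\lambda')^t\geqslant1.
\end{equation*}
Hence $\theta$ is well defined and smooth. Since $\theta-x$ is bounded, the metric
\begin{equation*}
|q|'_z=|\tau_{z'}e^{\Lambda\cdot\theta(z',x)}q|
\end{equation*}
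is uniformly equivalent to $|q|_z$.

\subsection{Calculation of the curvature}
In what follows, $C$ depends neither on $Z$ nor on $N$, and $C_N$ does not depend on $Z$. Consider first the derivatives with respect to $x$. The vector $v_m=\partial\theta/\partial x_m$ is the $m$th column of $J^{-1}$, so that $v_m^tJv_m\leqslant1$. In particular,
\begin{equation}\label{Slow}
\psi'(s_\lambda-s_{\lambda'})\,\big((\lambda-\lambda')\cdot v_m\big)^2\leqslant1.
\end{equation}
A second differentiation of \eqref{Theta} gives
\begin{equation*}
\frac{\partial^2\theta}{\partial x_m\partial x_n}=-J^{-1}\sum_{\lambda,\lambda'}\psi''(s_\lambda-s_{\lambda'})\,\big((\lambda-\lambda')\cdot v_m\big)\big((\lambda-\lambda')\cdot v_n\big)\,(\lambda-\lambda').
\end{equation*}
By \eqref{Psi} and \eqref{Slow}, this vector has norm at most $C/N$.

Fix a point, and let $H$ be the matrix of the metric $|\cdot|'$ in a basis of $Z$ that is orthonormal at that point. Let $\Pi$ be the orthogonal projection of $E_j$ onto $\tau_{z'}e^{\Lambda\cdot\theta}Z$. Upon identifying $Z$ with the range of $\Pi$, one finds at the given point
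\begin{equation}\label{Curvature}
\frac{\partial}{\partial x_n}\Big(H^{-1}\frac{\partial H}{\partial x_m}\Big)
=4\,\Pi(\Lambda\cdot v_n)(1-\Pi)(\Lambda\cdot v_m)\Pi
+2\,\Pi\Big(\Lambda\cdot\frac{\partial^2\theta}{\partial x_m\partial x_n}\Big)\Pi.
\end{equation}
To bound the first term, apply the same formula along a straight line in $\theta$ with direction $v_m$ and take the trace. The left-hand side becomes the second derivative of the logarithm of \eqref{Gram}. With $\pi_\lambda=e^{2s_\lambda}/\sum_{\lambda'}e^{2s_{\lambda'}}$, this gives the Hilbert--Schmidt norm
\begin{equation*}
\|(1-\Pi)(\Lambda\cdot v_m)\Pi\|_{\mathrm{HS}}^2=\frac12\sum_{\lambda,\lambda'}\pi_\lambda\pi_{\lambda'}\big((\lambda-\lambda')\cdot v_m\big)^2.
\end{equation*}
One has $\pi_\lambda\pi_{\lambda'}\leqslant e^{-2|s_\lambda-s_{\lambda'}|}$. By \eqref{Psi} and \eqref{Slow}, each term of the sum is then at most $1/N$. It follows that \eqref{Curvature} has norm at most $C/N$. Since $H$ does not depend on $\operatorname{Im}z''$, the same bound holds for the components of the curvature in the directions $z''$.

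The remaining components are bounded by a constant $C_N$. Indeed, the first and second derivatives of $\log|\tau_{z'}p_\lambda|$ are bounded independently of $p_\lambda$. In view of \eqref{Theta} and of $J\geqslant1$, all the first and second derivatives of $\theta$ are then bounded by $C_N$. As $\tau_{z'}$ and $e^{\Lambda\cdot\theta}$ commute, the same is true of those of $H$ at the given point. On a tensor $\xi=(\xi',\xi'')$, the Nakano form of $|\cdot|'$ is thus at least
\begin{equation*}
-\frac{C}{N}\,|\xi''|^2-C_N\,|\xi'|\,\big(|\xi'|+|\xi''|\big).
\end{equation*}

Let $c>0$ be such that $Q(z)\geqslant c|z|^2$, and fix $N$ so that $C/N\leqslant c/4$. The substitution $z'\mapsto Lz'$ replaces $W$ by another point of $\X$ and leads to $Q(z)\geqslant c(L^2|z'|^2+|z''|^2)$. The above bounds are unaffected, since they hold for every $Z$. For large $L$, the Nakano form of $(|\cdot|'_z)^2e^{-Q(z)}$ is therefore at least $c|\xi|^2/2$. Hence (H) holds, and Sections 5 and 6 apply without change. \emph{The statements {\rm(I)--(III)} and the decomposition \eqref{Principle} are thus valid for every matrix whose entries are polynomials in the functions \eqref{Class}.}

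\section{Conclusion}
We have shown that the approximation theorem of Newman and Shapiro holds for every system of differential equations with constant coefficients, in any number of variables, and also for the differential-difference systems of the class \eqref{Class}. The main step was the division theorem \eqref{Division}. In the language of oscillators, (III) implies that every coupling Hamiltonian
\begin{equation*}
\begin{pmatrix}0&P(a^\dagger)\\ P^\sharp(a)&0\end{pmatrix}
\end{equation*}
built from such a matrix is essentially self-adjoint on the finite linear combinations of number states.

For a single equation, Newman and Shapiro allowed an arbitrary exponential polynomial as symbol. Systems in which derivatives and shifts occur in the same direction, or which involve incommensurable shifts in one direction, are not covered by the present proof. The map $z\mapsto t(z)$ then takes its values in a space of higher dimension, and the pull-back of \eqref{Resolution} need not be exact. It would be of interest to determine whether (I)--(III) remain true for these systems.

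\end{document}
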